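\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsthm,amsmath,amscd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremM}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}

\title{Depth and local cohomological dimension via Taylor expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a $d$-dimensional unramified regular local ring of mixed characteristic and let $I$ be an ideal. Ma proved that $H^j_I(R)$ is a $\mathbb Q$-vector space for $j>d-\depth(R/I)$, and deduced vanishing theorems in depth three and four. We give an elementary proof that needs no $F$-module or $D$-module theory. It is the argument of Peskine--Szpiro, with the quotients by Frobenius powers replaced by truncated polynomial rings over $R/I$, on which $R$ acts by Taylor expansion.
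\end{abstract}

\maketitle

\section{Introduction}

For an ideal $I$ of a Noetherian ring $R$, the local cohomology modules are the direct limits
\[
H^j_I(R)=\varinjlim_N\Ext^j_R(R/I^N,R),
\]
and the local cohomological dimension $\cd(I)$ is the largest $j$ for which this limit is nonzero. Suppose that $R$ is regular local of dimension $d$. The first term of the system vanishes for $j>\pd_R(R/I)=d-\depth(R/I)$, and one would like to know how much of this vanishing survives in the limit.

In characteristic $p>0$ all of it does. Peskine and Szpiro \cite[Ch.~III, \S4]{PS} observed that the Frobenius powers $I^{[p^e]}$ are cofinal with the ordinary powers and that $R/I^{[p^e]}$ has the same projective dimension as $R/I$. Hence $\cd(I)\le d-\depth(R/I)$.

In characteristic zero this bound fails for the $2\times2$ minors of a generic $2\times3$ matrix, where the depth is four. What remains true is the following.
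\begin{itemize}
\item[($*$)] \emph{Let $T$ be a regular local ring containing $\mathbb Q$ and let $\mathfrak a$ be a proper ideal with $\depth(T/\mathfrak a)\ge\ell$. Suppose that $\ell\le2$, or that $\ell=3$ and $T$ is essentially of finite type over a field. Then $\cd(\mathfrak a)\le\dim(T)-\ell$.}
\end{itemize}
For $\ell\le0$ this is Grothendieck's vanishing theorem, and for $\ell=1$ it is the Hartshorne--Lichtenbaum theorem \cite{Har68}. The case $\ell=2$ combines Ogus's second vanishing theorem \cite[Corollary 2.11]{Ogus} with Hartshorne's connectedness theorem \cite{Har62}. The case $\ell=3$ is due to Dao--Takagi \cite[Corollary 2.8]{DT}, following Varbaro \cite{Var} in the graded setting.

In mixed characteristic, Ma \cite{Ma} recently obtained the result below. The purpose of this note is to give a simpler proof of it.

\begin{theoremM}[Ma]
Let $R$ be a $d$-dimensional unramified regular local ring of mixed characteristic. For an ideal $I$ of $R$, we have:
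\begin{enumerate}
\item $\cd(I)\le d-3$ whenever $\depth(R/I)\ge3$;
\item $\cd(I)\le d-4$ whenever $\depth(R/I)\ge4$ and $R$ is essentially of finite type over a DVR.
\end{enumerate}
\end{theoremM}

The heart of the matter is that $H^j_I(R)$ is a $\mathbb Q$-vector space for $j>d-\depth(R/I)$. After that, both parts follow from ($*$), here as in \cite{Ma}; see Theorem~\ref{thm: main}. Ma's proof of the central statement imports three results:
\begin{itemize}
\item the image of Ext generates $H^j_I(R/p)$ as an $F$-module \cite[Proposition 1.11]{Lyu};
\item the image of $H^j_I(R)\to H^j_I(R/p)$ is a $D(R/p)$-submodule \cite{BBLSZ};
\item a root of an $F$-finite $F$-module also generates it as a $D$-module \cite[Corollary 4.4]{ABL}.
\end{itemize}
The third rests in turn on Frobenius descent and on Lyubeznik's theorem that such modules have finite length as $D$-modules.

We use none of these results, and we put no structure on $H^j_I(R)$ or $H^j_I(R/p)$ beyond that of an $R$-module. Instead, for $R=W(k)[[x_1,\dots,x_n]]$ and $q=p^e$, we replace the ring $R/I^{[q]}$ of Peskine--Szpiro by the $R$-algebra
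\[
B_q=(R/I)[t_1,\dots,t_n]/(t_1^q,\dots,t_n^q),\qquad x_i\longmapsto x_i+t_i .
\]
It is an iterated extension of copies of $R/I$, so its projective dimension is at most that of $R/I$. Modulo $p$, the algebras $B_q$ are as good as Frobenius powers: their Ext modules exhaust $H^j_I(R/p)$. The only finiteness needed for this is the stabilization lemma of Hartshorne--Speiser, whose short proof we include. Apart from ($*$), the note relies only on standard facts such as local duality, flat base change and Cohen's structure theorem.

\subsection*{Acknowledgment}
The theorem is Ma's. So is the plan of lifting Ext classes from $R/p$ to $R$ and then passing to the generic fiber. Lemma~\ref{lem: stabilization} is the dual form of \cite[Proposition 1.11]{HS}, and the proof given here is Gabber's \cite[Lemma 13.1]{Gab}, as presented in \cite[Proposition 2.14]{BB}. The algebra $B_q$ is a variant of Grothendieck's modules of principal parts \cite[\S16]{EGA4}. The link between stabilizing chains and generators of $D$-modules appears in \cite[\S3]{ABL}; see also \cite{Bli} and Remark~\ref{rmk: comparison}. The contribution of this note is the use of $B_q$ as a substitute for Frobenius powers.

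\subsection*{AI disclosure}
This note, including its argument, was produced by an AI system.

\section{The main result}

A regular local ring $(R,\m)$ of mixed characteristic $(0,p)$ is called unramified when $p\notin\m^2$. In the three lemmas below, $k$ is a perfect field of characteristic $p$, $I$ is a proper ideal of $R$, and
\[
R=W(k)[[x_1,\dots,x_n]],\qquad S=R/p=k[[x_1,\dots,x_n]],\qquad J=IS,\qquad A=S/J,\qquad q=p^e.
\]
As usual, $F^e_*$ and $F^{e*}$ denote restriction and extension of scalars along the flat map $F^e\colon S\to S$, $s\mapsto s^q$. Thus $F^e_*A$ is the ring $A$, made into an $S$-algebra by $s\mapsto s^q$, and
\[
F^{e*}A=S/J^{[q]},\qquad F^{e*}F^e_*A=S\otimes_{S^q}A,
\]
where $S$ acts on the tensor product through the left factor.

If $X$ is an $R$-algebra killed by a power of $I$, then the structure maps $R/I^N\to X$ for $N\gg0$ induce a natural transformation
\[
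\Ext^j_R(X,-)\longrightarrow H^j_I(-).
\]
Given a map $X\to Y$ of such algebras, the transformation for $Y$ factors through the one for $X$. The same holds over $S$, with $J$ in place of $I$.

Our key construction is the following.

\begin{lemma}
\label{lem: lift}
Let $B_q=(R/I)[t_1,\dots,t_n]/(t_1^q,\dots,t_n^q)$, viewed as an $R$-algebra through the Taylor map $\tau\colon f(x)\mapsto f(x+t)$. Then:
\begin{enumerate}
\item[(i)] $B_q$ is killed by a power of $I$, and $\pd_R(B_q)\le\pd_R(R/I)$;
\item[(ii)] $B_q/p\cong F^{e*}F^e_*A$ as $S$-algebras.
\end{enumerate}
\end{lemma}

\begin{proof}
The ideal $(t)=(t_1,\dots,t_n)$ is nilpotent, and $\tau(f)\equiv f$ modulo $(t)$. So the powers of $(t)$ form a finite filtration of $B_q$, and $R$ acts in the ordinary way on each quotient $(t)^i/(t)^{i+1}$. These quotients are finite direct sums of copies of $R/I$, which proves (i).

In $B_q/p=A[t]/(t_1^q,\dots,t_n^q)$ every element of $(t)$ has $q$-th power zero, so $\tau(s^q)=s^q$ for all $s\in S$. Hence $s\otimes a\mapsto\tau(s)a$ defines an $S$-algebra map $S\otimes_{S^q}A\to B_q/p$. Since $k$ is perfect, the elements $x^\alpha\otimes1$ with $0\le\alpha_i<q$ form an $A$-basis of the source. Their images
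\[
(x+t)^\alpha=t^\alpha+(\text{terms of lower degree in }t)
\]
form an $A$-basis of the target. This proves (ii).
\end{proof}

The next two lemmas take place in characteristic $p$. The first is due to Hartshorne--Speiser, and we follow Gabber's proof.

\begin{lemma}
\label{lem: stabilization}
For each $j$, the image of $\Ext^j_S(F^e_*A,S)\to\Ext^j_S(A,S)$ is independent of $e$ for $e\gg0$.
\end{lemma}

\begin{proof}
Let $H=H^{n-j}_{\m}(A)$, with its Frobenius action $F$. The Matlis dual of an $\m$-power torsion $S$-module is its $k$-linear dual. So local duality identifies $\Ext^j_S(A,S)$ with $M=\Hom_k(H,k)$, and identifies the map in the statement with
\[
\Hom_k(F^e_*H,k)\to M,\qquad \mu\mapsto\mu\circ F^e.
\]
As $k$ is perfect, the functionals $\mu$ are exactly the $\lambda^{1/q}$ with $\lambda\in M$. The image is therefore $M_e=\Phi^e(M)$, where $\Phi(\lambda)=(\lambda\circ F)^{1/p}$. Note that $\Phi$ is additive and $\Phi(s^p\lambda)=s\Phi(\lambda)$.

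The map $\Phi$ extends to each localization by $\Phi(\lambda/s^p)=\Phi(\lambda)/s$, and there it still maps $M_e$ onto $M_{e+1}$. Hence the closed sets $\Supp(M_e/M_{e+1})$ decrease. After replacing $M$ by some $M_e$, we may assume that they all equal one set $Z$, and we must show that $Z$ is empty.

If it is not, localize at a minimal prime of $Z$. Then $M/M_1$ has finite length; let $s_1,\dots,s_r$ generate its annihilator. For $s=s_i$, an inclusion $s^2M\subseteq M_e$ implies
\[
s^2M\subseteq s\Phi(M)=\Phi(s^pM)\subseteq\Phi(s^2M)\subseteq M_{e+1}.
\]
By induction, every $M_e$ contains $(s_1^2,\dots,s_r^2)M$, which has finite colength in $M$. So the localized chain stabilizes, contradicting the choice of a prime in $Z$.
\end{proof}

\begin{lemma}
\label{lem: exhaustion}
For each $j$, every element of $H^j_J(S)$ comes from $\Ext^j_S(F^{e*}F^e_*A,S)$ for some $e$.
\end{lemma}

\begin{proof}
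Choose $h$ so that the images in Lemma~\ref{lem: stabilization} agree for all $e\ge h$, and let $e\ge h$. The functor $F^{e*}$ is exact and commutes with $\Ext^j_S(-,S)$ on finitely generated modules. Hence
\[
\Ext^j_S(F^{e*}F^e_*A,S)\quad\text{and}\quad\Ext^j_S(F^{e*}F^h_*A,S)
\]
have the same image in $\Ext^j_S(F^{e*}A,S)$, and so in $H^j_J(S)$. This image contains that of $\Ext^j_S(S/J^{[p^{e-h}]},S)$, because there is an $S$-algebra map
\[
F^{e*}F^h_*A\longrightarrow S/J^{[p^{e-h}]},\qquad s\otimes a\longmapsto s\,a^{p^{e-h}}.
\]
The ideals $J^{[p^{e-h}]}$ are cofinal with the powers of $J$, so the lemma follows by letting $e$ grow.
\end{proof}

We can now prove Ma's theorem in its full form \cite[Theorem 3]{Ma}.

\begin{theorem}
\label{thm: main}
Let $(R,\m)$ be a $d$-dimensional unramified regular local ring of mixed characteristic $(0,p)$, let $I$ be a proper ideal, and put $g=\depth(R/I)$. For all $j>d-g$, the module $H^j_I(R)$ is a $\mathbb Q$-vector space. In addition:
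\begin{enumerate}
\item[(i)] $\cd(I)\le d-3$ if $g\ge3$;
\item[(ii)] $\cd(I)\le d-4$ if $g\ge4$ and $R$ is essentially of finite type over a DVR.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $j>d-g=\pd_R(R/I)$. The first assertion says that $p$ acts bijectively on $H^j_I(R)$, and this can be checked after a faithfully flat extension. There is a flat local extension $R'$ of $R$ that is complete and has maximal ideal $\m R'$ and perfect residue field \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA3}. It is again unramified regular, and the projective dimension is unchanged. By Cohen's structure theorem, we may therefore assume for this assertion that we are in the setting of the lemmas.

For every $i$ and $q$ we have a commutative diagram
\[
\begin{CD}
\Ext^i_S(B_q/p,S) @>>> \Ext^i_R(B_q,S) @<<< \Ext^i_R(B_q,R)\\
@VVV @VVV @VVV\\
H^i_J(S) @>{\cong}>> H^i_I(S) @<<< H^i_I(R).
\end{CD}
\]
The right square is induced by $R\to S$, and the left square is change of rings. Explicitly, let $E\to E'$ be a comparison map from an injective resolution of $S$ over $S$ to one over $R$. The maps $\Hom_S(X/p,E)=\Hom_R(X,E)\to\Hom_R(X,E')$ are natural in the $R$-module $X$. Taking $X=B_q$ gives the top arrow, and the limit over $X=R/I^N$ gives the usual isomorphism at the bottom.

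By Lemma~\ref{lem: lift}(ii) and Lemma~\ref{lem: exhaustion}, the left square shows that
\begin{equation*}
\tag{$\dagger$}
\text{every element of $H^i_I(S)$ comes from $\Ext^i_R(B_q,S)$ for some $q$.}
\end{equation*}
By Lemma~\ref{lem: lift}(i), we have $\Ext^j_R(B_q,S)=0$ and $\Ext^j_R(B_q,R)=0$. The first vanishing and ($\dagger$) give $H^j_I(S)=0$. The second shows that $\Ext^{j-1}_R(B_q,R)\to\Ext^{j-1}_R(B_q,S)$ is onto. By ($\dagger$) and the right square, so is $H^{j-1}_I(R)\to H^{j-1}_I(S)$. The exact sequence
\[
H^{j-1}_I(R)\twoheadrightarrow H^{j-1}_I(S)\to H^j_I(R)\xrightarrow{\ p\ }H^j_I(R)\to H^j_I(S)=0
\]
now proves the first assertion.

For the remaining assertions we return to the original ring. Put $r=3$ in case (i) and $r=4$ in case (ii). Since $g\ge r$, the element $p$ is invertible on $H^j_I(R)$ for $j>d-r$. So it is enough to show that $\cd(IR_P)\le d-r$ for each prime $P\supseteq I$ with $p\notin P$. The regular local ring $R_P$ contains $\mathbb Q$ and has dimension at most $d-1$. Projective dimension does not increase under localization, so the Auslander--Buchsbaum formula gives
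\[
\depth(R_P/IR_P)\ \ge\ \ell:=\dim(R_P)-(d-r),\qquad\text{and}\qquad \ell\le r-1 .
\]
In case (ii), let $V$ be the given DVR. Then $p$ is a nonzero nonunit of $V$, since it is one of $R$, and so $R_P$ is essentially of finite type over the field $V[1/p]$. Thus ($*$) applies in both cases and yields $\cd(IR_P)\le\dim(R_P)-\ell=d-r$.
\end{proof}

\begin{remark}
Statement ($\dagger$) is false with $R$ in place of $S$. Let $I$ be generated by the $2\times2$ minors of a generic $2\times3$ matrix over $\mathbb Z_p$. Then $\pd_R(R/I)=2$, so $\Ext^3_R(B_q,R)=0$ for all $q$, whereas $H^3_I(R)\neq0$ by \cite[Theorem 1.2]{LSW}. Here $d=7$ and $g=5$. As noted in \cite[Remark 4]{Ma}, this example shows that the Main Theorem has no analogue in depth five.
\end{remark}

\begin{remark}
\label{rmk: comparison}
The coefficients of $\tau$ are the divided partial derivatives, so Lemma~\ref{lem: exhaustion} is a counterpart of the generation theorem \cite[Corollary 4.4]{ABL} used by Ma. In that approach, differential operators act on local cohomology, and one must compare their actions over $R$ and $R/p$ and relate them to the $F$-module structure. Placing the Taylor expansion in the first argument of Ext removes these steps. The passage between $R$ and $R/p$ becomes the change of basis in Lemma~\ref{lem: lift}(ii), and Ma's two assertions on vanishing and surjectivity \cite[Lemma 1]{Ma} both come from the single statement ($\dagger$).
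\end{remark}

Ma asks whether the depth-three vanishing also holds for ramified regular local rings. The construction of $B_q$ uses coordinates over $W(k)$, and the argument given here does not settle that question.

\end{document}
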